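\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On higher mixed Dirichlet-Neumann eigenvalues of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the whole spectra of the mixed problems obtained by imposing the Dirichlet condition on some sides of a triangle and the Neumann condition on the others. For every triangle and every index, one Dirichlet side gives a smaller eigenvalue than any two. On right triangles the order found by Siudeja for the six lowest mixed eigenvalues holds for every index, and on obtuse triangles three of its five inequalities do.

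Counterexamples show that these restrictions on the largest angle cannot be relaxed. As a consequence of the right triangular case we order the Neumann and Dirichlet spectra of a rhombus by symmetry class.
\end{abstract}

\maketitle

\section{Introduction}

A triangular membrane can be clamped along some of its sides and left free along the others. Clamping one more side raises every frequency. No such principle is available when neither of two clamped sets contains the other. It is now known that the fundamental tone of a triangle increases with the total length of the clamped sides. In this paper we ask whether the overtones do the same.

Let $L\ge M\ge S$ denote the sides of a triangle, as well as their lengths. For a set $D$ of sides let $\lambda_1^D\le\lambda_2^D\le\dots$ be the eigenvalues of the Laplacian with the Dirichlet condition on $D$ and the Neumann condition elsewhere. We write $\mu_k$ and $\lambda_k$ for the pure Neumann and pure Dirichlet eigenvalues, so that $\mu_1=0$. For triangles with distinct sides
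\begin{equation}\label{eq:known}
 \lambda_1^S<\lambda_1^M<\lambda_1^L<\lambda_1^{MS}<\lambda_1^{LS}<\lambda_1^{LM}.
\end{equation}
Siudeja \cite{S} proved this for right triangles, together with $\mu_2<\lambda_1^L$. He also proved the last two inequalities for all triangles and conjectured the other three. After partial results by Rohleder \cite{R} and Aldeghi and Rohleder \cite{AR}, the conjecture was settled by Chen, Gui and Yao \cite{CGY}. We determine which of the five inequalities extend to the whole spectrum.

\begin{theorem}\label{thm:order}
Let $k\ge1$ be arbitrary.
\begin{enumerate}
\item[(i)] For every triangle
\[
 \max\{\lambda_k^S,\lambda_k^M,\lambda_k^L\}<\min\{\lambda_k^{MS},\lambda_k^{LS},\lambda_k^{LM}\}.
\]
\item[(ii)] For every right or obtuse triangle
\[
 \max\{\lambda_k^S,\lambda_k^M\}<\lambda_k^L<\lambda_k^{MS}<\min\{\lambda_k^{LS},\lambda_k^{LM}\}.
\]
\item[(iii)] For every nonisosceles right triangle
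\[
 \mu_k<\lambda_k^S<\lambda_k^M<\lambda_k^L<\lambda_k^{MS}<\lambda_k^{LS}<\lambda_k^{LM}<\lambda_k,
\]
and also $\mu_{k+1}<\lambda_k^L$.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:known} one might expect the chain in (iii) to hold for all triangles with distinct sides. This is false. Each of the four inequalities for which we restricted the largest angle fails arbitrarily close to the stated range.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(i)] Arbitrarily close to the right isosceles triangle there are acute triangles with
\[
 \lambda_{28}^S>\lambda_{28}^M\quad\text{and}\quad\lambda_{22}^{LS}>\lambda_{22}^{LM},
\]
and obtuse triangles with
\[
 \lambda_{29}^S>\lambda_{29}^M\quad\text{and}\quad\lambda_{23}^{LS}>\lambda_{23}^{LM}.
\]
\item[(ii)] There are acute triangles, with largest angle arbitrarily close to $\pi/2$, for which $\lambda_k^M>\lambda_k^L$ for some $k$. The same is true of the inequality $\lambda_k^{MS}>\lambda_k^{LS}$.
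\end{enumerate}
\end{theorem}

Thus $\lambda_k^L<\lambda_k^{MS}$ is the only link of \eqref{eq:known} that holds for all triangles and all indices. For the class of right triangles and for the class of obtuse triangles, the two theorems and \eqref{eq:known} decide every comparison between two of the six mixed eigenvalues with a common index. For acute triangles we do not decide the two nonconsecutive pairs $\lambda_k^S,\lambda_k^L$ and $\lambda_k^{MS},\lambda_k^{LM}$.

The earlier results for higher indices that we know of compare nested Dirichlet sets, or a mixed problem with a pure one. For example, Lotoreichik and Rohleder \cite{LR} proved $\mu_{k+1}\le\lambda_k^D$ when the Neumann part of the boundary is flat. The closest predecessors of Theorem~\ref{thm:order}(i) and (ii) are \cite{R,AR}, which concern $k=1$. In particular, they compare Dirichlet conditions on one side of a convex polygon and on its complement, provided both angles at that side are acute. Proposition~\ref{prop:polygon} extends this comparison to all $k$ under a weaker assumption on the angles.

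As in \cite{S}, results on right triangles give information about rhombi. The eigenfunctions of a rhombus split into four classes. They can be symmetric in both diagonals ($e$), antisymmetric only in the short diagonal ($s$), antisymmetric only in the long diagonal ($l$), or antisymmetric in both ($o$). We number the Neumann eigenvalues $\mu$ and the Dirichlet eigenvalues $\lambda$ separately within each class.

\begin{corollary}\label{cor:rhombus}
For every rhombus other than the square and every $k\ge1$,
\[
 \mu_k^e<\mu_k^s<\mu_k^l<\lambda_k^e<\mu_k^o<\lambda_k^s<\lambda_k^l<\lambda_k^o .
\]
Moreover, at least $3k+1$ Neumann eigenvalues of the rhombus lie strictly below $\lambda_k^e$.
\end{corollary}

For $k=1$ the last statement is the inequality $\mu_4<\lambda_1$ from \cite{S}.

Symmetrization and maximum principles rely on the positivity of the first eigenfunction, so they are not suited to higher indices. We use instead a linear map that exchanges two boundary conditions and lowers the Rayleigh quotient of every function. It is a conjugate Fourier series in conformal coordinates, and Cauchy's theorem gives the sign. The map can be viewed as an order zero substitute for the derivative used as a trial function in \cite{R,AR}. Schwarz-Christoffel coordinates on a strip were recently combined with rearrangements by Wang \cite{W} to study the lowest mixed eigenvalue. Our bound for $\mu_{k+1}$ follows an idea of Filonov \cite{F}. The counterexamples come from splitting double eigenvalues, and need no machine computation.

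\section{Variational approach and conjugate series}\label{sec:aux}

Let $P$ be a polygon and $D$ a union of its sides. Let $V_D$ be the space of real functions in $H^1(P)$ that vanish on $D$. The eigenvalues $\lambda_k^D$ are the min-max values on $V_D$ of the Rayleigh quotient
\[
 R[u]=\frac{\int_P|\nabla u|^2}{\int_Pu^2}.
\]
We record some standard facts. For part (c) see also \cite[Proposition 2.3]{LR}.

\begin{lemma}\label{lem:minmax}\leavevmode
\begin{enumerate}
\item[(a)] If $R\le\lambda$ on a $k$-dimensional subspace $E\subset V_D$, then $\lambda_k^D\le\lambda$. In the case of equality, $E$ contains an eigenfunction for $\lambda_k^D$.
\item[(b)] If an injective linear map $J\colon V_{D'}\to V_D$ satisfies $R[Ju]<R[u]$ for all $u\ne0$, then $\lambda_k^D<\lambda_k^{D'}$ for all $k$.
\item[(c)] If $D\subsetneq D'$, then $\lambda_k^D<\lambda_k^{D'}$ for all $k$.
\end{enumerate}
\end{lemma}
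\begin{proof}
Some nonzero $u\in E$ is orthogonal to the first $k-1$ eigenfunctions. Then $\lambda_k^D\le R[u]$, with equality only for an eigenfunction. This proves (a). Let $E'$ be the span of the first $k$ eigenfunctions for $D'$. Part (b) follows by applying (a) to $JE'$. For (c) apply (a) to $E'$. Equality would give an eigenfunction with zero Cauchy data on a side, contrary to unique continuation.
\end{proof}

If $f$ maps a domain $\Omega$ conformally onto $P$, then in the coordinates of $\Omega$
\[
 R[u]=\frac{\int_\Omega|\nabla u|^2}{\int_\Omega w\,u^2},\qquad w=|f'|^2.
\]
A function on $P$ with square integrable gradient belongs to $H^1(P)$. Hence $V_D$ corresponds to the functions on $\Omega$ that have finite Dirichlet integral and vanish on the preimage of $D$. Our domains $\Omega$ will lie in the strip
\[
 \Sigma=\{z=x+iy:\ 0<y<\pi\}.
\]

Put $\nu_n=n+\frac12$ for $n\ge0$. Both $\{\cos\nu_ny\}$ and $\{\sin\nu_ny\}$ are orthogonal bases of $L^2(0,\pi)$. For $0<\ell\le\infty$ define the injective operator
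\[
 J_\ell\Big(\sum_nc_n\cos\nu_ny\Big)=\sum_nc_n\tanh(\nu_n\ell)\sin\nu_ny,
\]
where $\tanh\infty=1$. On functions of two variables it acts in $y$. It moves the Dirichlet condition from the top of the strip to the bottom.

\begin{lemma}\label{lem:energy}
Let $I$ be an open interval. Suppose $u\neq0$ has finite Dirichlet integral on $I\times(0,\pi)$ and vanishes for $y=\pi$. Then $J_\ell u$ belongs to $H^1$, vanishes for $y=0$, and vanishes on every vertical side on which $u$ does. Moreover
\[
 \int|\nabla J_\ell u|^2\le\int|\nabla u|^2,
\]
with strict inequality if $\ell<\infty$.
\end{lemma}
\begin{proof}
The Poincar\'e inequality on vertical segments gives $u\in H^1$. Write $u=\sum c_n(x)\cos\nu_ny$. Since $u$ vanishes for $y=\pi$, the series can be differentiated termwise, and
\[
 \int|\nabla u|^2=\frac\pi2\sum_n\int_I\big(c_n'^2+\nu_n^2c_n^2\big)\,dx.
\]
The series for $J_\ell u$ therefore converges in $H^1$, and its Dirichlet integral is the same sum with the factors $\tanh^2(\nu_n\ell)$ inserted. Finally, $u$ vanishes on a vertical side exactly when all $c_n$ vanish at the corresponding end of $I$.
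\end{proof}

The next lemma controls the denominator of the Rayleigh quotient, and is the main tool of the paper. Call a holomorphic function $g$ on $\Sigma$ \emph{admissible} if it extends continuously to $\overline\Sigma\setminus Z$, where $Z\subset\partial\Sigma$ is locally finite, and near each $z_0\in Z$ satisfies $|g(z)|\le C|z-z_0|^{-\beta}$ for some $\beta<1$. For $s\ge0$ put
\[
 W_s(z)=g(z-s)\,\overline{g(z+s)}.
\]

\begin{lemma}\label{lem:mass}
Let $g$ be admissible, and assume that
\begin{enumerate}
\item[(a)] $\Im W_s\ge0$ on $\partial\Sigma$, wherever it is defined, for $0<s<\ell$;
\item[(b)] either $\ell<\infty$ and $\Re W_\ell\le0$ in $\Sigma$, or $\ell=\infty$ and $g$ is bounded for large $|x|$.
\end{enumerate}
Then for all but countably many $x$, and every real $h\in H^1(0,\pi)$ with $h(\pi)=0$,
\[
 \int_0^\pi|g(x+iy)|^2\,(J_\ell h)^2\,dy\ge\int_0^\pi|g(x+iy)|^2\,h^2\,dy.
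\]
The inequality is strict if $h\ne0$ and $\Im W_s(x+i\pi)>0$ for all $s$ in some subinterval of $(0,\ell)$.
\end{lemma}
\begin{proof}
Write $h=\sum c_n\cos\nu_ny$. Since $\sum\nu_n^2c_n^2<\infty$, we have $\sum|c_n|<\infty$. On the rectangle of points $t=y+is$ with $0<y<\pi$ and $0<s<\ell$, define
\[
 F(t)=\sum_nc_n\frac{\cos\nu_n(t-i\ell)}{\cosh\nu_n\ell}\quad(\ell<\infty),
 \qquad F(t)=\sum_nc_ne^{i\nu_nt}\quad(\ell=\infty).
\]
This function is holomorphic, and continuous up to the boundary. It equals $h+iJ_\ell h$ on the bottom side. It is real on the left side and on the top, and purely imaginary on the right side. If $\ell=\infty$, then $F=O(e^{-s/2})$.

The function
\[
 G(t)=g(x+it)\,\overline{g(x+i\bar t\,)}=W_s(x+iy)
\]
is holomorphic in the same rectangle and equals $|g(x+iy)|^2$ on the bottom. Exclude the countably many values $x=\frac12\Re(z_0+z_1)$ with $z_0,z_1\in Z$. Then at each boundary point at most one factor of $G$ is singular, and the singularity has order less than one. By dominated convergence from smaller rectangles, Cauchy's theorem applies to $GF^2$:
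\[
 \int_0^\pi GF^2(y)\,dy=i\int_0^\ell GF^2(is)\,ds-i\int_0^\ell GF^2(\pi+is)\,ds+\int_0^\pi GF^2(y+i\ell)\,dy.
\]
The last term is absent if $\ell=\infty$. Taking real parts and changing sign, we obtain
\begin{align*}
 \int_0^\pi|g|^2\big((J_\ell h)^2-h^2\big)\,dy
 &=\int_0^\ell\Im W_s(x)\,|F(is)|^2\,ds\\
 &\quad+\int_0^\ell\Im W_s(x+i\pi)\,|F(\pi+is)|^2\,ds\\
 &\quad-\int_0^\pi\Re W_\ell(x+iy)\,|F(y+i\ell)|^2\,dy.
\end{align*}
All three contributions are nonnegative. By reflection $F$ is holomorphic across the open right side. If $h\ne0$ its zeros there are isolated, which gives the strict inequality.
\end{proof}

When $g=f'$ and $z\in\partial\Sigma$, the argument of $W_s(z)$ is the angle through which the image of the boundary turns clockwise between $z-s$ and $z+s$. Condition (a) holds when this angle lies in $[0,\pi]$.

\section{Inequalities between mixed eigenvalues of every index}\label{sec:proof}

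We now prove Theorem~\ref{thm:order}. The first three subsections apply Lemma~\ref{lem:mass} on a strip, a half-strip and a square. The fourth treats $\mu_{k+1}$. The outer inequalities $\mu_k<\lambda_k^S$ and $\lambda_k^{LM}<\lambda_k$ are cases of Lemma~\ref{lem:minmax}(c).

\begin{remark}
The chain in \cite{S} also contains $\lambda_1^M<\mu_2$ for right triangles with smallest angle above $\pi/6$. This has no analogue for all $k$. The right isosceles triangle with legs $\pi$ has $\lambda_2^S=\lambda_2^M=5/2$ and $\mu_3=2$, so $\mu_3<\lambda_2^S$ on all nearby triangles.
\end{remark}

\subsection{For arbitrary triangles: $\lambda_k^L<\lambda_k^{MS}$. Conjugation on a strip.}

\begin{proposition}\label{prop:polygon}
Let $\Gamma$ be a side of a convex polygon, and let $\Gamma^c$ be the union of the other sides. If the two angles at the ends of $\Gamma$ add up to at most $\pi$, then $\lambda_k^\Gamma<\lambda_k^{\Gamma^c}$ for all $k$.
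\end{proposition}
\begin{proof}
Let the two angles be $\pi a$ and $\pi b$. Let the exterior angles at the other vertices be $\pi\beta_j$. Then $0<\beta_j<1$ and $\sum\beta_j=a+b\le1$. Map $\Sigma$ conformally onto the polygon, sending the bottom edge to $\Gamma$ and the top edge to $\Gamma^c$. The Schwarz-Christoffel formula \cite{DT}, composed with $e^z$, shows that the derivative of this map is
\begin{equation}\label{eq:SC}
 g(z)=Ce^{az}\prod_j\big(1+e^{z-x_j}\big)^{-\beta_j}
\end{equation}
for some distinct real numbers $x_j$. This function is admissible and tends to zero as $|x|\to\infty$.

The argument of $g$ is constant on the bottom edge. On the top edge it is a step function which drops by $\pi\beta_j$ at $x_j$. Hence
\[
 \arg W_s(x)=0,\qquad\arg W_s(x+i\pi)=\pi\sum_{|x_j-x|<s}\beta_j\in[0,\pi].
\]
For almost every $x$ exactly one $x_j$ is nearest to $x$. If $s$ slightly exceeds that distance, the second argument equals $\pi\beta_j\in(0,\pi)$. Lemmas~\ref{lem:energy} and \ref{lem:mass} now show that $J_\infty$ maps $V_{\Gamma^c}$ into $V_\Gamma$ and strictly lowers the Rayleigh quotient. Lemma~\ref{lem:minmax}(b) finishes the proof.
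\end{proof}

Every side of a triangle satisfies the hypothesis. A single side is either contained in a given pair of sides or complementary to it. Hence Proposition~\ref{prop:polygon} and Lemma~\ref{lem:minmax}(c) prove Theorem~\ref{thm:order}(i).

\begin{remark}
For $k=1$ the assumption on the angles can be dropped, which confirms for polygons a conjecture made in \cite[Section 3]{AR}. Indeed, \eqref{eq:SC} holds for every convex polygon and shows that $|g|$ is strictly increasing in $y$. Let $u\ge0$ be the first eigenfunction for $\Gamma^c$, and put $\check u(x,y)=u(x,\pi-y)$. Polarize $u$ by taking $v=\max(u,\check u)$ for $y>\pi/2$ and $v=\min(u,\check u)$ for $y<\pi/2$. Then $v\in V_\Gamma$ has the same Dirichlet integral as $u$. Since $u$ does not vanish on $\Gamma$, we have $v\ne u$, and so $\int|g|^2v^2>\int|g|^2u^2$.
\end{remark}

\subsection{For right and obtuse triangles: $\lambda_k^M<\lambda_k^L$ and $\lambda_k^{MS}<\lambda_k^{LS}$. Conjugation on a half-strip.}

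Let the triangle be $OAB$, with angle $\pi b\ge\pi/2$ at $B$ and angle $\pi a<\pi/2$ at $A$. Then $OA=L$. Map the half-strip $\Sigma\cap\{x>0\}$ conformally onto the triangle (or its mirror image), sending $0,i\pi,\infty$ to $B,A,O$. The top edge corresponds to $L$, the bottom edge to $OB$, and the vertical side to $AB$.

In the variable $\zeta=\cosh z$ the Schwarz-Christoffel derivative is a multiple of $(\zeta-1)^{b-1}(\zeta+1)^{a-1}$. So the derivative of our map is
\[
 g(z)=C\big(\sinh\tfrac z2\big)^{2b-1}\big(\cosh\tfrac z2\big)^{2a-1}.
\]
This formula defines an admissible function on all of $\Sigma$, and it decays as $|x|\to\infty$ because $a+b<1$.

On each edge $\arg g$ is constant apart from a jump at $x=0$. Therefore $W_s>0$ on $\partial\Sigma$ for $s<|x|$, while for $s>|x|$
\[
 \arg W_s(x)=\pi(2b-1)\in[0,\pi),\qquad\arg W_s(x+i\pi)=\pi(1-2a)\in(0,\pi).
\]
By Lemmas~\ref{lem:energy} and \ref{lem:mass}, the operator $J_\infty$ strictly lowers the Rayleigh quotient. It moves the Dirichlet condition from $L$ to $OB$, and it preserves a Dirichlet condition on $AB$ if there is one. Hence
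\[
 \lambda_k^{OB}<\lambda_k^L,\qquad\lambda_k^{OB\cup AB}<\lambda_k^{L\cup AB}.
\]
We may choose the labels so that $OB$ is either $M$ or $S$. Together with part (i), this proves Theorem~\ref{thm:order}(ii).

\subsection{For right triangles: $\lambda_k^S<\lambda_k^M$ and $\lambda_k^{LS}<\lambda_k^{LM}$. Double conjugation on a square.}

The half-strip does not help to exchange the two legs, because the two edges then contribute with opposite signs. We use a square instead and conjugate in both variables.

Let $\alpha<\pi/4$ be the smallest angle, and put $\delta=\pi-4\alpha\in(0,\pi)$. Let
\[
 T_0=\{0<y<x<\pi\},\qquad Q=(0,\pi)^2.
\]
Let $f$ map $T_0$ conformally onto our triangle (or its mirror image), sending $0,\pi,\pi+i\pi$ to the vertices with angles $\frac\pi2-\alpha,\frac\pi2,\alpha$. The side $y=0$ corresponds to $S$, the side $x=\pi$ to $M$, and the diagonal to $L$. Reflection in the diagonal extends $f$ to a conformal map of $Q$ onto a kite, and the weight $w=|f'|^2$ satisfies
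\begin{equation}\label{eq:sym}
 w(x,y)=w(y,x).
\end{equation}
The kite has angles $\pi-2\alpha,\frac\pi2,2\alpha,\frac\pi2$ at the images of $0,\pi,\pi+i\pi,i\pi$.

Repeated reflections in the lines $x\in\pi\mathbb Z$ continue $f$ to $\Sigma$. They double the angles at the corners, giving $\pi+\delta$, $\pi$, $\pi-\delta$, $\pi$. Consequently $g=f'$ is continuous and nonzero on $\overline\Sigma$ with two families of exceptions. At the points $z_0\in2\pi\mathbb Z$ it behaves like $(z-z_0)^{\delta/\pi}$. At the points $z_0\in\pi+i\pi+2\pi\mathbb Z$ it behaves like $(z-z_0)^{-\delta/\pi}$. So $g$ is admissible. On each edge of $\Sigma$ its argument is a step function of $x$ that drops by $\delta$ once in every period $2\pi$. Two consecutive reflections compose to a rigid motion, so $g(z+2\pi)/g(z)$ is a unimodular constant. The boundary values identify it:
\begin{equation}\label{eq:period}
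 g(z+2\pi)=e^{-i\delta}g(z).
\end{equation}

The total turning is now infinite, and we must take $\ell$ finite. Choose
\[
 j=\lfloor\pi/\delta\rfloor\ge1,\qquad\ell=j\pi.
\]
Then $j\delta\le\pi$. Also $j\delta>\pi-\delta$ and $j\delta\ge\delta$, so $j\delta>\pi/2$. If $s<\ell$, an interval of length $2s$ on either edge contains at most $j$ jumps. Hence $0\le\arg W_s\le j\delta\le\pi$ on $\partial\Sigma$. By \eqref{eq:period},
\[
 \Re W_\ell(z)=\cos(j\delta)\,|g(z-\ell)|^2\le0\quad\text{in }\Sigma.
\]
Thus Lemma~\ref{lem:mass} applies, and $J_\ell$ acting in $y$ does not decrease $\int_Qwu^2$ for functions vanishing on $y=\pi$. By \eqref{eq:sym} the corresponding statement holds for $J_\ell$ acting in $x$.

Take a nonzero $u$ in $V_M$ or in $V_{LM}$, and pull it back to $T_0$. Extend it across the diagonal, evenly in the first case and oddly in the second. The extension vanishes on the sides $x=\pi$ and $y=\pi$, and
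\[
 u=\sum_{m,n}c_{mn}\cos\nu_mx\,\cos\nu_ny,\qquad c_{nm}=\pm c_{mn}.
\]
Applying $J_\ell$ in $y$ and then in $x$ gives
\[
 v=\sum_{m,n}c_{mn}\tanh(\nu_m\ell)\tanh(\nu_n\ell)\,\sin\nu_mx\,\sin\nu_ny.
\]
This function vanishes for $y=0$ and has the same parity in the diagonal as $u$. So its restriction to $T_0$ represents an element of $V_S$ or of $V_{LS}$, respectively. The two steps strictly decrease the Dirichlet integral over $Q$ and do not decrease the weighted norm. By parity and \eqref{eq:sym}, each integral over $Q$ is twice the integral over $T_0$. Hence $R[v]<R[u]$, and Lemma~\ref{lem:minmax}(b) gives both inequalities.

\subsection{For right triangles: $\mu_{k+1}<\lambda_k^L$. One extra trial function.}

We adapt the argument of Filonov \cite{F}, which was applied to mixed problems in \cite{LR}. Let $T$ have vertices $(0,0)$, $(a,0)$, $(0,b)$ with $a\ne b$. Put
\[
 \lambda=\lambda_k^L,\qquad e=\cos(\sqrt\lambda\,x),\qquad q(u)=\int_T|\nabla u|^2-\lambda u^2.
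\]
The function $e$ solves $-\Delta e=\lambda e$ and satisfies the Neumann condition on both legs. By Green's formula it is $q$-orthogonal to $V_L$. Also $e\notin V_L$, and
\[
 q(e)=-\lambda b\int_0^a\Big(1-\frac xa\Big)\cos(2\sqrt\lambda\,x)\,dx=-\frac b{4a}\big(1-\cos(2\sqrt\lambda\,a)\big)\le0.
\]
Therefore $q\le0$ on the $(k+1)$-dimensional span of $e$ and the first $k$ eigenfunctions for $L$. This gives $\mu_{k+1}\le\lambda$.

Suppose equality holds. By Lemma~\ref{lem:minmax}(a) there is a Neumann eigenfunction $\psi=u+ce$ with eigenvalue $\lambda$ and $u\in V_L$. Let $\rho$ be the reflection in $L$. The solutions $\psi$ and $\frac c2(e+e\circ\rho)$ have the same Cauchy data on $L$, so they coincide. In particular $c\ne0$, and $e\circ\rho$ satisfies the Neumann condition on the leg $y=0$. But $a\neq b$ implies $e\circ\rho=\cos(\xi x+\eta y+\theta)$ with $\xi\eta\ne0$, and such a function does not satisfy that condition. This contradiction completes the proof of Theorem~\ref{thm:order}.

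\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Near the right isosceles triangle: $\lambda_k^S>\lambda_k^M$ and $\lambda_k^{LS}>\lambda_k^{LM}$. Splitting a double eigenvalue.}

For small $\varepsilon$ and $\kappa$ consider on $T_0=\{0<y<x<\pi\}$ the form
\[
 \int_{T_0}|\nabla u|^2+\varepsilon\mathcal B(u)+\kappa\mathcal A(u),\qquad
 \mathcal B(u)=2\int_{T_0}u_xu_y,\quad\mathcal A(u)=\int_{T_0}\big(u_y^2-u_x^2\big).
\]
Divided by $\int_{T_0}u^2$, this is the Rayleigh quotient of a linear image of $T_0$. The metric of that image is a multiple of
\[
 (1+\kappa)\,dx^2-2\varepsilon\,dx\,dy+(1-\kappa)\,dy^2.
\]
The triangle is acute for $\varepsilon>0$ and obtuse for $\varepsilon<0$. The values $\pm\kappa$ give congruent triangles. The side $y=0$ is $M$ for $\kappa>0$ and $S$ for $\kappa<0$.

Impose the Dirichlet condition on $y=0$ and the Neumann condition on $x=\pi$. On the diagonal impose the Neumann condition ($\sigma=1$) or the Dirichlet condition ($\sigma=-1$). Call the eigenvalues $\tau_k(\varepsilon,\kappa)$. We need $\tau_k(\varepsilon,\kappa)<\tau_k(\varepsilon,-\kappa)$ with $\kappa>0$.

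For $\varepsilon=\kappa=0$ the eigenfunctions are
\[
 u_{pq}=\sin px\,\sin qy+\sigma\sin qx\,\sin py,\qquad p,q\in\tfrac12+2\mathbb Z,
\]
with eigenvalues $p^2+q^2$. The pairs are unordered, and $p\ne q$ if $\sigma=-1$. The eigenvalue $125/2$ is double, with pairs $(\frac52,-\frac{15}2)$ and $(\frac92,\frac{13}2)$. Both eigenfunctions have squared norm $\pi^2/4$. There are $8+7+5+4+2+1=27$ pairs with $p^2+q^2<125/2$, six of which have $p=q$. So the double eigenvalue has indices $k,k+1$, where $k=28$ for $\sigma=1$ and $k=22$ for $\sigma=-1$.

By symmetry in the diagonal, the associated bilinear forms on these functions are
\[
 \mathcal B(u,v)=\int_Qu_xv_y,\qquad\mathcal A(u,v)=\int_Q\sgn(x-y)\,u_yv_y.
\]
For $p,r\in\frac12+2\mathbb Z$ we have $\int_0^\pi\cos px\,\sin rx\,dx=1/(p+r)$. For integers $m,n$, the integral $\int_Q\sgn(x-y)\cos mx\,\cos ny$ equals $4/(n^2-m^2)$ if $m+n$ is odd, and $0$ otherwise. It follows that
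\begin{align*}
 \mathcal B(u_{pq},u_{rs})&=b(p,q,r,s)+\sigma\,b(p,q,s,r),\\
 \mathcal A(u_{pq},u_{rs})&=a(p,q,r,s)+\sigma\,a(p,q,s,r),
\end{align*}
where
\begin{align*}
 b(p,q,r,s)&=\frac{ps+qr}{(p+r)(q+s)},\\
 a(p,q,r,s)&=\frac{pr+qs}{(q+s)^2-(p-r)^2}+\frac{pr+qs}{(p+r)^2-(q-s)^2}.
\end{align*}
On our eigenspace the two forms therefore have the matrices
\[
 \mathcal B=\begin{pmatrix}\frac12+\frac52\sigma&\frac52+\frac{25}{18}\sigma\\[3pt]\frac52+\frac{25}{18}\sigma&\frac12+\frac{125}{242}\sigma\end{pmatrix},\qquad
 \mathcal A=\begin{pmatrix}\frac{25}9+\sigma&\frac{625}{49}+\frac{25}9\sigma\\[3pt]\frac{625}{49}+\frac{25}9\sigma&(\frac{125}{117})^2+\sigma\end{pmatrix}.
\]

For either sign of $\sigma$ we have $|\mathcal B_{11}-\mathcal B_{22}|<2<2\mathcal B_{12}$. Hence a unit eigenvector $\xi$ for the smaller eigenvalue of $\mathcal B$ satisfies $2\xi_1\xi_2<-1/\sqrt2$. Since $\mathcal A_{11},\mathcal A_{22}<4$ and $\mathcal A_{12}>9$,
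\[
 \xi\cdot\mathcal A\xi<4-9/\sqrt2<0.
\]
Fix a small $\rho>0$. Then the smaller eigenvalues $b_\pm$ of $\mathcal B\pm\rho\mathcal A$ satisfy $b_+<b_-$. First order perturbation theory for a multiple eigenvalue \cite[Chapter VII]{K} gives
\begin{align*}
 \tau_k(\varepsilon,\pm\rho\varepsilon)&=\tfrac{125}2+\tfrac4{\pi^2}\,b_\pm\,\varepsilon+o(\varepsilon)&&\text{as }\varepsilon\downarrow0,\\
 \tau_{k+1}(\varepsilon,\pm\rho\varepsilon)&=\tfrac{125}2+\tfrac4{\pi^2}\,b_\pm\,\varepsilon+o(\varepsilon)&&\text{as }\varepsilon\uparrow0.
\end{align*}
With $\kappa=\rho|\varepsilon|$, these are the required inequalities, at index $k$ for acute triangles and at index $k+1$ for obtuse ones. This proves part (i).

\subsection{For thin acute triangles: $\lambda_k^M>\lambda_k^L$ and $\lambda_k^{MS}>\lambda_k^{LS}$. Perturbation of a sector.}

For small $\gamma>0$ the map $z\mapsto\gamma^{-1}e^{-\gamma z}$ sends $\Sigma$ onto an infinite sector of angle $\pi\gamma$, with weight $w=e^{-2\gamma x}$. For $c\in\mathbb R$ and $0<|d|<\pi/2$ put
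\[
 h_\gamma(y)=\gamma c-\gamma^{-1}\log\cos\gamma\big(y-\tfrac\pi2-d\big),\qquad h(y)=c+\tfrac12\big(y-\tfrac\pi2-d\big)^2.
\]
Then $h_\gamma=\gamma h+O(\gamma^3)$ in $C^1$. The region $\Omega=\Sigma\cap\{x>-h_\gamma(y)\}$ is mapped onto an acute triangle with angles $\pi\gamma$ and $\frac\pi2-\gamma(\frac\pi2\pm d)$. Its base $x=-h_\gamma(y)$ is $S$. The values $\pm d$ give congruent triangles. The side $y=0$ is $L$ for $d>0$ and $M$ for $d<0$.

Impose the Dirichlet condition on $y=0$, the Neumann condition on $y=\pi$, and either one of the two on the base. Let $N(d)$ be the number of eigenvalues below a threshold $\Lambda$. It suffices to arrange that $N(d)>N(-d)$ with $d>0$ and $\gamma$ arbitrarily small. Indeed, for $k=N(d)$ this gives $\lambda_k^L<\Lambda\le\lambda_k^M$ if the base is Neumann, and $\lambda_k^{LS}<\Lambda\le\lambda_k^{MS}$ if it is Dirichlet.

\smallskip
\emph{Step 1: double eigenvalues of sectors.}
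On the circular sector $x>0$ the eigenfunctions are $\phi(x)\sin\nu_ny$, where $\phi\in H^1(0,\infty)$ satisfies the base condition at $0$ and
\begin{equation}\label{eq:ode}
 -\phi''+\nu_n^2\phi=\Lambda e^{-2\gamma x}\phi.
\end{equation}
We claim that there is a sequence of pairs $(\gamma,\Lambda)\to(0,4)$ such that $\Lambda$ is an eigenvalue of \eqref{eq:ode} for both $n=0$ and $n=1$.

Let $N_n(\gamma,\Lambda)$ count the eigenvalues of \eqref{eq:ode} below $\Lambda$. Dirichlet-Neumann bracketing in the variable $t=\gamma x$ gives the Weyl law: for $\Lambda>\nu_n^2$ and $\gamma\to0$,
\[
 \pi\gamma N_n(\gamma,\Lambda)\to\Phi_n(\Lambda)=\int_0^\infty\big(\Lambda e^{-2t}-\nu_n^2\big)_+^{1/2}dt=\sqrt{\Lambda-\nu_n^2}-\nu_n\arccos\frac{\nu_n}{\sqrt\Lambda}.
\]
The ratio $\Phi_0/\Phi_1$ is analytic for $\Lambda>9/4$ and blows up at $9/4$. So it takes different values at some points $\Lambda'<\Lambda''$ arbitrarily close to $4$.

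The $m$th eigenvalue $\Lambda_m(\gamma)$ for $n=1$ increases continuously from $9/4$ to $\infty$ as $\gamma$ runs over $(0,\infty)$. It equals $\Lambda'$ and $\Lambda''$ at some $\gamma'<\gamma''$, and both of these tend to zero as $m\to\infty$. By the Weyl law, $N_0(\gamma',\Lambda')/m$ and $N_0(\gamma'',\Lambda'')/m$ tend to the two different values of $\Phi_0/\Phi_1$. Thus for large $m$ the integer $N_0(\gamma,\Lambda_m(\gamma))$ is not constant on $[\gamma',\gamma'']$. At some point of this interval $\Lambda_m(\gamma)$ must be an eigenvalue for $n=0$, which proves the claim.

From now on $(\gamma,\Lambda)$ runs along this sequence, while $c$ and $d$ stay fixed.

\smallskip
\emph{Step 2: reduction to a $2\times2$ matrix.}
Let $\phi_n$ be the decaying solution of \eqref{eq:ode}. For $n=0,1$ it satisfies the base condition at $0$. We normalize it to converge in $C^1[0,\frac12]$ to $\omega_n^{-1}\sin\omega_nx$ (Dirichlet base) or to $\omega_n^{-1}\cos\omega_nx$ (Neumann base). Here $\omega_n^2=4-\nu_n^2$, so $\omega_0^2=15/4$ and $\omega_1^2=7/4$. These limits do not vanish at $x=\frac12$. For $n\ge2$ we have $\nu_n^2>\Lambda$, so $\phi_n\phi_n'<0$. Consequently $\Lambda$ is not an eigenvalue of the region $x>\frac12$ with a Dirichlet condition on the cut.

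The number $N(d)$ is the negative index of the form $\int_\Omega|\nabla u|^2-\Lambda wu^2$. Each trial function splits uniquely into a function supported in $x\ge\frac12$ and a function solving the equation in $x>\frac12$. The two parts are orthogonal for the form. Hence $N(d)$ is the sum of a number $N_*$, independent of $c$ and $d$, and the negative index of
\[
 q(u)=\int_{\Omega\cap\{x<1/2\}}\big(|\nabla u|^2-\Lambda wu^2\big)-\frac\pi2\sum_n\frac{\phi_n'(1/2)}{\phi_n(1/2)}\,u_n^2,
\]
where $u(\frac12,y)=\sum u_n\sin\nu_ny$.

Pull $q$ back to the rectangle $\Pi=(0,\frac12)\times(0,\pi)$ by the map $(x,y)\mapsto(x-(1-2x)h_\gamma(y),y)$, which fixes the cut. This gives
\[
 q=q_\gamma+\gamma p+o(\gamma),
\]
with the error measured in the norm of forms on $H^1(\Pi)$. Here $q_\gamma$ is the form obtained by replacing $h_\gamma$ with $0$, and
\[
 p(u)=\int_\Pi\nabla X\cdot\big(u_y^2-u_x^2-4u^2,\,-2u_xu_y\big),\qquad X=-(1-2x)h(y).
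\]

The span $K$ of $\phi_0\sin\nu_0y$ and $\phi_1\sin\nu_1y$ lies in the null space of $q_\gamma$. It is complemented by the fixed subspace $Y=\{u_0=u_1=0\}$. On $Y$ we have $\int_\Pi|\nabla u|^2\ge\frac{25}4\int_\Pi u^2$. For the modes $n\ge2$ this holds because $\nu_n^2\ge25/4$. The other two modes vanish at $x=\frac12$, and for them the Poincar\'e constant in $x$ is at least $\pi^2$. Since $\Lambda\to4$ and the boundary terms with $n\ge2$ are nonnegative, $q_\gamma$ is uniformly coercive on $Y$.

The terms of $q$ that couple $K$ and $Y$ are $O(\gamma)$. Completing the square in $Y$ therefore leaves on $K$ the form $\gamma(B+o(1))$, where $B$ is the matrix of $p$ on the two limit functions. If $B$ is nonsingular, then far enough along the sequence
\begin{equation}\label{eq:count}
 N(d)=N_*+\#\{\text{negative eigenvalues of }B\}.
\end{equation}

\emph{Step 3: the matrix.}
Let $u$ be a linear combination of the limit functions. Then $\Delta u+4u=0$, so the vector field paired with $\nabla X$ in $p(u)$ is divergence free. Its normal component vanishes on the horizontal sides of $\Pi$, and $X=0$ on the cut. Hence
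\[
 p(u)=\int_0^\pi h(y)\,\big(u_y^2-u_x^2-4u^2\big)(0,y)\,dy.
\]
Put $\hat h_j=\int_0^\pi h\cos jy\,dy$. For $m,n\in\{0,1\}$ we get
\begin{align*}
 2B_{mn}&=\hat h_{m+n+1}-\hat h_{m-n}&&\text{(Dirichlet base)},\\
 2\omega_m\omega_nB_{mn}&=(4+\nu_m\nu_n)\hat h_{m+n+1}-(4-\nu_m\nu_n)\hat h_{m-n}&&\text{(Neumann base)}.
\end{align*}
Now $\hat h_1=2d$, $\hat h_2=\pi/4$ and $\hat h_3=2d/9$. The coefficient $\hat h_0$ is even in $d$, and can be given any value by the choice of $c$. In the two cases, $2B+\hat h_0I$ equals
\[
 \begin{pmatrix}2d&\frac\pi4-2d\\[3pt]\frac\pi4-2d&\frac29d\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}\frac{34}{15}d&\frac{19\pi/4-26d}{\sqrt{105}}\\[3pt]\frac{19\pi/4-26d}{\sqrt{105}}&\frac{50}{63}d\end{pmatrix}.
\]
At $d=0$ the larger eigenvalue of each matrix is simple, with eigenvector $(1,1)$. Its derivative in $d$ is, respectively,
\[
 \frac{10}9-2<0\qquad\text{and}\qquad\frac{17}{15}+\frac{25}{63}-\frac{26}{\sqrt{105}}<0.
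\]
Fix a small $d>0$. We can then choose $c$ so that the larger eigenvalue of $B$ is negative at $d$ and positive at $-d$. The gap between the two eigenvalues stays bounded away from zero as $d\to0$, so the smaller one is negative at both $d$ and $-d$. By \eqref{eq:count}, $N(d)=N_*+2$ and $N(-d)=N_*+1$. This proves part (ii).

\section{Proof of Corollary~\ref{cor:rhombus}}

The diagonals cut the rhombus into four copies of a nonisosceles right triangle $T$. The side $S$ lies on the short diagonal, $M$ lies on the long one, and $L$ lies on the boundary. Restriction to $T$ preserves the Rayleigh quotient within each symmetry class. It identifies the class with the functions on $T$ that vanish on the legs of antisymmetry, and also on $L$ in the Dirichlet case. Therefore the eight numbers
\[
 \mu_k^e,\quad\mu_k^s,\quad\mu_k^l,\quad\lambda_k^e,\quad\mu_k^o,\quad\lambda_k^s,\quad\lambda_k^l,\quad\lambda_k^o
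\]
are, in this order, the eigenvalues
\[
 \mu_k,\quad\lambda_k^S,\quad\lambda_k^M,\quad\lambda_k^L,\quad\lambda_k^{MS},\quad\lambda_k^{LS},\quad\lambda_k^{LM},\quad\lambda_k
\]
of $T$. Theorem~\ref{thm:order}(iii) gives the chain of inequalities, and also $\mu_{k+1}^e<\lambda_k^e$. So below $\lambda_k^e$ there are at least $k+1$ Neumann eigenvalues of class $e$, and at least $k$ of each of the classes $s$ and $l$.\qed

\end{document}
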